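\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\Net}{\textsf{\textbf{N}}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\tot}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Markov Switching Without Noise]{Markov Switching Without Noise Near Stable Heteroclinic Networks of Phase Oscillators}
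\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Populations of identical phase oscillators can switch between frequency patterns along a heteroclinic network. We ask which sequences of patterns occur and which of them typical trajectories select. Given any strongly connected directed graph without loops and any Markov chain with this transition graph, we find a coupling matrix for which the model of Bick and Lohse has an asymptotically stable heteroclinic network with real eigenvalues, in which marked nodes represent the vertices. Every infinite path in the graph is followed. Lebesgue-almost every trajectory in the basin eventually follows such a path, and it reproduces the statistics and the entropy of the chain to any prescribed accuracy. No noise is involved, and the conclusions persist under equivariant perturbations. In particular, almost all points can converge aperiodically to a stable network whose cycles are all completely unstable. We also give an explicit quasi-simple network in dimension four with infinite switching. This contradicts a published claim that real eigenvalues exclude infinite switching near such networks.
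\end{abstract}

\maketitle

\section{Introduction}

Populations of identical oscillators can take turns at being fast and slow. Bick~\cite{Bick18,Bick19} traced this behavior to heteroclinic cycles between invariant sets with localized frequency synchrony. Bick and Lohse~\cite{BL19} joined two such cycles into a heteroclinic network and expressed their stability indices through the coupling parameters. That network is not asymptotically stable, and they noted how little the stability of the cycles says about the network as a whole. A broader question lies behind their work: which sequences of transitions can the coupling produce, and which of them do typical trajectories follow?

The same question arises for heteroclinic networks in general. Large classes of directed graphs can be realized as networks~\cite{AP13,Field15,ACL20}, and noise is the usual means of making trajectories explore them. Without noise, one speaks of \emph{infinite switching} if every infinite path along the network is followed by a nearby trajectory. This happens in the presence of complex eigenvalues~\cite{ACL05} and near certain homoclinic networks, which may even be asymptotically stable~\cite{HK10}. For real eigenvalues there are obstructions~\cite{CL16}. Castro and Garrido-da-Silva~\cite{CG23} state that infinite switching is impossible for a class of quasi-simple networks that includes the one in~\cite{BL19}. Less is known about sets of positive measure. Irregular and chaotic itineraries have been found in simulations and in approximate return maps, for example by Chawanya~\cite{Cha95} and in~\cite{PD05,PR22,Pod23,PN23}. Bick and Lohse~\cite{BL24} asked how many points can converge to a network in an aperiodic way, and showed that only countably many itineraries can each attract a set of positive measure. We know of no proof that typical trajectories converging to a network with real eigenvalues can switch with positive entropy.

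Our main result, Theorem~\ref{thm:main}, shows that they can, and that both the allowed transitions and their probabilities can be prescribed. It concerns the model of~\cite{BL19}, with two oscillators per population, in which we choose only the number of populations and the coupling matrix. For a given Markov chain we obtain an asymptotically stable network, with marked nodes for the states of the chain. After a transient, almost every trajectory in the basin makes only the transitions that the chain allows. Every infinite path of the chain occurs. For almost every trajectory, the statistics of the itinerary differ from those of the chain by an arbitrarily small relative entropy. All of this holds on an open set of equivariant vector fields. As a consequence, \emph{almost all} points can converge aperiodically, while no single itinerary attracts a set of positive measure. A second result, Theorem~\ref{thm:four}, exhibits infinite switching near an explicit quasi-simple network in four populations, contrary to the statement in~\cite{CG23}.

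The proofs use logarithmic coordinates, in which the flow near a network is almost piecewise linear~\cite{FS91,ADP20}. The return map then acts on directions, as in~\cite{Cha95,PeR22,GKP24}. We show that this action can approximate any smooth map, together with its derivative. Two ingredients of the construction come from other fields. Numbers are encoded in switching times, as in spiking neural networks~\cite{Maass97,Sta23}, and the populations are kept in step by gates modeled on those of asynchronous circuits~\cite{MB59}.

Section~\ref{sec:prelim} fixes the terminology and the model, and Section~\ref{sec:four} treats four populations. In Section~\ref{sec:ring} we construct a stable network in a ring of populations and determine its return maps. Section~\ref{sec:markov} contains the main theorem, and Section~\ref{sec:disc} lists what remains open. An approximation lemma is proved in the appendix.

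\section{Preliminaries}\label{sec:prelim}

\subsection{Heteroclinic networks and switching}

Consider a flow on a compact manifold. A \emph{heteroclinic cycle} consists of distinct hyperbolic equilibria, its \emph{nodes}, and of one trajectory from each node to the next in cyclic order. A \emph{heteroclinic network} is a connected union of cycles with finitely many nodes in total; two nodes may be joined by a continuum of trajectories. The network is \emph{complete} if it contains the unstable manifolds of its nodes. The basin $\Bas(A)$ of a compact set $A$ is the set of points whose $\omega$-limit set lies in $A$. A cycle whose basin has Lebesgue measure zero is completely unstable in the sense used in~\cite{BL19}.

\begin{defn}[cf.~\cite{ACL05}]
There is \emph{infinite switching} near a network if, for every infinite path of connections and every $\varepsilon>0$, some forward trajectory runs $\varepsilon$-close along these connections in the given order.
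\end{defn}

\begin{defn}
Let $O_v$, $v\in V$, be finitely many open sets with disjoint closures. The \emph{itinerary} of a point is the sequence of indices of the sets that its forward trajectory visits, with immediate repetitions deleted. It may be finite.
\end{defn}

Let $G$ be a strongly connected directed graph without loops on a vertex set $V$ with $|V|\geq2$. Let $P$ be a stochastic matrix with $P_{vw}>0$ exactly when $v\to w$ is an edge. For a finite path put $P(w_1\dotsb w_m)=\prod_{i=2}^mP_{w_{i-1}w_i}$. The \emph{empirical measures} of an infinite sequence are the averages of the Dirac measures at its first $m$ shifts. For a shift-invariant probability measure $\mu$ on the infinite paths of $G$, with entropy $\ent(\mu)$, the relative entropy rate is
\[
\ent(\mu\,|\,P)=-\ent(\mu)-\sum_{v\to w}\mu[vw]\log P_{vw}.
\]
It is nonnegative and lower semicontinuous, and it vanishes only at the stationary Markov measure $\mu_P$. Hence $\ent(\mu\,|\,P)\to0$ implies $\mu\to\mu_P$ weakly and $\ent(\mu)\to\ent(\mu_P)$.

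\subsection{Populations of two phase oscillators}

Take $M$ populations with phases $\theta_{i,1},\theta_{i,2}\in\Tor=\R/2\pi\Z$ and phase differences $\psi_i=\theta_{i,2}-\theta_{i,1}$. We consider
\begin{equation}\label{eq:osc}
\dot\theta_{i,l}=\omega+\cos(\theta_{i,3-l}-\theta_{i,l})-\tfrac12F_i\,\sin(\theta_{i,3-l}-\theta_{i,l}),
\end{equation}
where $F_i$ is a function of the variables $s_j=-\cos\psi_j$. The choice
\begin{equation}\label{eq:lin}
F_i=\sum_{j\neq i}K_{ij}(1+s_j)
\end{equation}
gives the model of~\cite[Appendix~A]{BL19} with $\alpha=\frac\pi2$, $r=0$, unit coupling strength and coupling matrix $(K_{ij})$. As in the examples there, the entries may have either sign.

The system is equivariant under phase shifts of each population and under the exchange of its two oscillators. Modulo these symmetries it reduces to $\dot\psi_i=F_i\sin\psi_i$ on the cube $[0,\pi]^M$, and we work with this reduced system. All faces of the cube are invariant. Its vertices are equilibria, at which each population is either synchronized (S, $s_i=-1$) or in antiphase (D, $s_i=1$). The corresponding frequencies are $\omega+1$ and $\omega-1$, so a vertex with both letters has localized frequency synchrony. The linearization at a vertex is diagonal, with real eigenvalues $-s_iF_i$.

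We say that a statement holds \emph{robustly} if it holds for~\eqref{eq:osc} and for every sufficiently $C^2$-small equivariant perturbation. This covers small changes of $\alpha$, $r$ and $K_{ij}$. A perturbation replaces $F_i$ by $F_i+E_i(\psi)$, where $E$ is $C^1$-small. In the interior of the cube put $u_i=\log\tan(\psi_i/2)$. Then $s_i=\tanh u_i$, $\ud\psi_i/\ud u_i=\sech u_i$, and
\begin{equation}\label{eq:u}
\dot u=F(s)+E,\qquad |E|\leq\delta,\qquad |\partial E/\partial u_j|\leq\delta\sech u_j
\end{equation}
with $\delta$ small. We use maximum norms for real vectors. We write $y^+$ for the componentwise positive part of a vector and $\tot{y}$ for the sum of its entries.

\section{Infinite Switching in Four Oscillator Populations}\label{sec:four}

Let $M=4$ and $\kappa=10^{-3}$. A function that is affine in each $s_j$ is determined by its values at the vertices. Let $F$ be the function of this kind with the following values, with the opposite values at the antipodal vertices, and with the value zero at the six remaining ones:
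\[
\begin{array}{c|cccc}
&F_1&F_2&F_3&F_4\\\hline
\mathrm{SSSS}&1&1&-1&-\kappa\\
\mathrm{DSSS}&\kappa&1&-\kappa&-1\\
\mathrm{SDSS}&1&\kappa&-\kappa&-1\\
\mathrm{DDSS}&8&2&1&-\kappa\\
\mathrm{DDDS}&1&18&\kappa&1
\end{array}
\]
Thus $F$ is an odd cubic polynomial; only in this section do we depart from~\eqref{eq:lin}. Let $\Net_4$ be the union of the twelve edges of the cube in
\begin{align*}
\mathrm{SSSS}&\to\{\mathrm{DSSS},\mathrm{SDSS}\}\to\mathrm{DDSS}\to\mathrm{DDDS}\to\mathrm{DDDD},\\
\mathrm{DDDD}&\to\{\mathrm{SDDD},\mathrm{DSDD}\}\to\mathrm{SSDD}\to\mathrm{SSSD}\to\mathrm{SSSS}.
\end{align*}
Along each of these edges the relevant component of $F$ has a constant sign, so $\Net_4$ is robustly a heteroclinic network. Like the network in~\cite{BL19}, it is made of edges of the cube and is therefore quasi-simple. The table shows that the only positive eigenvalues are those along outgoing connections of $\Net_4$.

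\begin{thm}\label{thm:four}
Robustly, there is infinite switching near $\Net_4$. The trajectories that follow the paths can be chosen to converge to $\Net_4$.
\end{thm}

\begin{proof}
Let $\cK$ be the set of points $u=(-y_1,-y_2,-y_3,0)$ with
\[
m:=\min(y_1,y_2)\geq m_0,\qquad \tfrac12\leq y_2/y_1\leq2,\qquad \kappa/100\leq y_3/m\leq\kappa .
\]
Let $\cK_+$ and $\cK_-$ be the subsets on which $y_2/y_1\geq1.1$ and $y_1/y_2\geq1.1$, respectively. On them $|y_1-y_2|=wm$ with $w\in[0.1,1]$.

First replace $F$ by its value at the vertex $\sgn u$. The solution starting in $\cK_\pm$ is then a polygon. It spends time $m$ in the orthant of SSSS, and then time $wm$ in that of DSSS (for $\cK_+$) or SDSS (for $\cK_-$). Next it spends times
\[
d_3=y_3+m+\kappa wm,\qquad d_4=wm+\kappa m+\kappa d_3
\]
in the orthants of DDSS and DDDS. It ends at $(y_1',y_2',y_3',0)$, where $y_3'=\kappa d_4$ and
\[
0\leq y_1'/m-(8+w)\leq20\kappa,\qquad 0\leq y_2'/m-(2+18w)\leq60\kappa .
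\]
With $m'=\min(y_1',y_2')$ this gives
\begin{equation}\label{eq:cover}
\begin{gathered}
m'>3m,\qquad \kappa/100<y_3'/m'<\kappa,\\
y_2'/y_1'<\tfrac12\ \text{ if } w=0.1,\qquad y_2'/y_1'>2\ \text{ if } w=1 .
\end{gathered}
\end{equation}
All these inequalities hold with a uniform margin.

Now consider the true solution. While all $|u_i|\geq\sqrt m$, its velocity is close to the value of $F$ at the nearby node. Near an edge of $\Net_4$, the free coordinate moves in the direction of the connection with speed at least $\kappa/2$. It therefore crosses $[-\sqrt m,\sqrt m]$ in time $O(\sqrt m)$. Whenever one coordinate of the polygon vanishes, the others have modulus at least $\kappa m/100$. By induction over the four segments, the true solution differs from the polygon by $o(m)$, uniformly as $m_0\to\infty$ and $\delta\to0$. Hence it runs along the same connections, at a distance that tends to zero as $m\to\infty$, and~\eqref{eq:cover} holds for it as well. Since $F$ is odd, the same estimates apply to the second half of the network after replacing $u$ by $-u$.

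Call a curve in $\cK$ \emph{spanning} if $y_2/y_1$ runs from $\frac12$ to $2$ along it. For either sign, a spanning curve contains a subcurve in $\cK_\pm$ along which $w$ runs between $0.1$ and $1$. By~\eqref{eq:cover}, the image of this subcurve contains a spanning curve, up to the sign of $u$. Every sequence of signs thus determines a nested sequence of nonempty compact subcurves. A point in their intersection follows the corresponding path, and $m\to\infty$ along its trajectory. Every infinite path is a tail of one that starts at SSSS, and $m_0$ can be arbitrarily large.
\end{proof}

\begin{rem}
The main result of~\cite{CG23} excludes infinite switching near quasi-simple networks with real eigenvalues whose global maps are rescaled permutations. The globally transverse eigenvalues are taken to be negative there. The network $\Net_4$ has all these properties; its global maps are diagonal to leading order because the faces are invariant. So the result cannot hold in this generality. The obstruction of~\cite{CL16} along a single common connection is not affected. In $\Net_4$ the node DDDS lies between the merging and the splitting node, and the time spent there decides the next choice.
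\end{rem}

\section{A Ring of Oscillator Populations}\label{sec:ring}

The trajectories in Theorem~\ref{thm:four} come from a horseshoe and need not be typical. To control almost all trajectories we build a larger network, with coupling of the form~\eqref{eq:lin}.

\subsection{The ring supports a complete heteroclinic network}

For $k\in\Z/2\Z$ take a \emph{gate} population $a_k$ and a \emph{layer} of populations $B_k=\{b_k,c_k\}\cup H_k$, where $H_k$ is a finite set. The members of a layer switch between S and D concurrently, and the next gate waits for all of them. The parameters are real matrices $W_k$, with rows indexed by $H_k$ and columns by $\{b_{k-1}\}\cup H_{k-1}$, a number $\rho$ that exceeds all their absolute row sums by at least $1$, and a number $\Lambda\geq8$.

The motion will consist of \emph{stages} $k=0,1,2,\dotsc$. In stage $k$ we write $a,b,c,H,B,W$ for the objects with index $k$, and we use primes for those with index $k+1$. Each stage has its own coordinates. In stage $0$ they are the $u_i$. On passing to the next stage we reverse the signs of the coordinates in $\{a\}\cup B$, so the coordinates have period four. Put $x_i=x(u_i)=\frac12(1+\tanh u_i)$. In stage $0$ define, for $h\in H$ and $h'\in H'$,
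\begin{equation}\label{eq:ring}
\begin{aligned}
F_a&=\tfrac12+(|B'|-1)x_c-\textstyle\sum_{j\in B'}x_j,\\
F_c&=2x_a-1,\\
F_b&=\Lambda^{-1}(2x_a-1)+x_a+x_{a'}-1,\\
F_h&=\Lambda^{-1}(2x_a-1)+\rho(2x_a+x_{a'}-x_c-1)+\textstyle\sum_jW_{hj}(x_{a'}-x_j),\\
F_{a'}&=\tfrac12+(|B|-1)x_{c'}-\textstyle\sum_{j\in B}(1-x_j),\\
F_{c'}&=2x_{a'}-1,\\
F_{b'}&=\Lambda^{-1}(2x_{a'}-1)+x_{a'}-x_a,\\
F_{h'}&=\Lambda^{-1}(2x_{a'}-1)+\rho(2x_{a'}-x_a-x_{c'})-\textstyle\sum_jW'_{h'j}(x_a-x_j).
\end{aligned}
\end{equation}
Substituting $1-x_i$ for $x_i$ and $-F_i$ for $F_i$, for $i\in\{a\}\cup B$, shows that the equations have the same form in every stage.

The functions~\eqref{eq:ring} are linear forms $\sum_jK_{ij}s_j$ with $K_{ii}=0$. To bring them into the form~\eqref{eq:lin}, add a set $Z=\{o_1,o_2,o_3\}$ of three \emph{frozen} populations. Put $K_{o_1o_2}=K_{o_2o_1}=-K_{o_3o_1}=\frac12$, and $K_{io_1}=-\frac12\sum_{j\notin Z}K_{ij}$ for $i\notin Z$. All other new entries are zero. In every stage we use the coordinates $-u_{o_1},-u_{o_2},u_{o_3}$ for $Z$. On the face where $x_o=0$ for all $o\in Z$, the frozen populations are in the state DDS, we have $F_o=-1$, and~\eqref{eq:lin} agrees with~\eqref{eq:ring}.

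In the coordinates of stage $k$, define an edge and a face of the cube by
\[
\mathcal E_k=\{x_i=0\text{ for }i\neq a\},\qquad
\mathcal C_k=\{x_a=1,\ x_i=0\text{ for }i\notin\{a\}\cup B\}.
\]
Let $\Net$ be the union of these sets over $k=0,\dotsc,3$. On $\mathcal E_k$ we have $F_a=\frac12$, and at $x=0$ we have $F_i\leq-\Lambda^{-1}$ for all $i\neq a$. On $\mathcal C_k$ we have $F_o=-1$ and
\begin{equation}\label{eq:face}
\begin{aligned}
F_a&=\tfrac12+(|B'|-1)x_c,&F_{a'}&=\tfrac12-\textstyle\sum_{j\in B}(1-x_j),\\
F_c&=1,&F_{c'}&=-1,\\
F_b&=\Lambda^{-1},&F_{b'}&=-1-\Lambda^{-1},\\
F_h&=\Lambda^{-1}+\rho(1-x_c),&F_{h'}&=-\Lambda^{-1}-\rho-\textstyle\sum_jW'_{h'j}(1-x_j).
\end{aligned}
\end{equation}
Note that $F_{h'}\leq-1$ by the choice of $\rho$.

\begin{lem}\label{lem:net}
Robustly, $\Net$ is a complete heteroclinic network. Its nodes have real eigenvalues and localized frequency synchrony.
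\end{lem}

\begin{proof}
On $\mathcal E_k$ and on $\mathcal C_k$ all free coordinates increase with speed bounded below, so every nonconstant trajectory joins two vertices. The edge $\mathcal E_k$ ends at the initial vertex of $\mathcal C_k$, and $\mathcal E_{k+1}$ starts at its terminal vertex. Thus every connection lies on a cycle. By~\eqref{eq:face} the vertices of $\mathcal C_k$ are hyperbolic. Their unstable directions are the $j\in B$ with $x_j=0$ and, at the terminal vertex only, the direction $a'$. This proves completeness. The populations $o_1$ and $o_3$ have different frequencies.
\end{proof}

\subsection{Stability of the network}

In the rest of this section, $C$ and $\gamma$ denote positive constants that may depend on all parameters, including $\Lambda$. They do not depend on the trajectory, on $\delta$, or on the number $R$ below. We write $o(1)$ for quantities that tend to zero, uniformly in the trajectory, as $R\to\infty$ and $\delta\to0$ with the parameters fixed.

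A point has \emph{depth} at least $R$ if, in the coordinates of some stage, either $u_i\leq-R$ for all $i\neq a$, or $u_a\geq R$ and $u_i\leq-R$ for all $i\notin\{a\}\cup B$. Near $\Net$ the depth equals $-\log\dist(\psi,\Net)$ up to a bounded error. We use the cross sections
\[
\Sigma_k(R)=\{u_a=0,\ u_i\leq-R\text{ for }i\neq a\}.
\]

\begin{lem}\label{lem:stage}
The following holds for large $R$ and small $\delta$.
\begin{enumerate}[(i)]
\item If $u_a(0)\leq0$ and $u_i(0)\leq-R$ for $i\neq a$, then $u_a$ reaches zero. Until then $u_i(t)\leq-\gamma(R+t)$ for $i\neq a$.
\item Suppose that $u_a(0)\geq0$ and $u_i(0)\leq-R$ for $i\notin\{a\}\cup B$. Suppose also that $u_a(0)\geq R$ or that $u_j(0)\leq-R$ for all $j\in B$. Then $u_{a'}$ has a first zero $T$, the depth at time $t\leq T$ is at least $\gamma(R+t)$, and $u(T)\in\Sigma_{k+1}(\gamma(R+T))$.
\item If $u(0)\in\Sigma_k(R)$, then $\frac\Lambda2|u_b(0)|\leq T\leq C|u(0)|$ and $|u_{b'}(T)|\geq T/2$.
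\end{enumerate}
\end{lem}

\begin{proof}
(i) As long as $u_a\leq0$ and $u_i\leq-R/2$ for $i\neq a$, we have $\dot u_a\geq\frac14$. Hence $\int x_a\,\ud t\leq C$. Moreover $\dot u_i\leq-\frac1{2\Lambda}+Cx_a$, so $u_i(t)\leq-R-\frac t{2\Lambda}+C$.

(ii) Let $[0,T)$ be the maximal interval on which $u_{a'}<0$ and $u_i<-R/2$ for $i\in B'\cup Z$. On it $\dot u_a\geq\frac14$, so $\int(1-x_a)\,\ud t\leq C$. For $j\in B$ the coefficient of $x_{a'}$ in $F_j$ is nonnegative. Therefore $\dot u_j\geq\frac1{2\Lambda}-C(1-x_a)$, and
\begin{equation}\label{eq:mono}
u_j(t)-u_j(t')\geq\frac{t-t'}{2\Lambda}-C\qquad(t'\leq t).
\end{equation}
Let $\tau_j$ be the supremum of the times in $[0,T)$ at which $u_j\leq0$, with $\tau_j=0$ if there are none. By~\eqref{eq:mono}, $\tau_j$ is finite and
\begin{equation}\label{eq:step}
\Big|\int_0^t(1-x_j)\,\ud t'-\min(t,\tau_j)\Big|\leq C.
\end{equation}
Put $T_1=\max_j\tau_j$. Integrating the equation for $u_{a'}$ gives $u_{a'}(t)\leq-R-t/3+C$ for $t\leq T_1$. After $T_1$, the function $u_{a'}$ increases with slope $\frac12+o(1)$, up to a bounded error. Hence $T<\infty$, and $u_{a'}(t)\leq C-(T-t)/3$ on $[T_1,T]$. It follows that $\int_0^Tx_{a'}\,\ud t\leq C$.

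For $i\in B'\cup Z$ we have $\dot u_i\leq-\frac12+Cx_{a'}+C(1-x_a)$ by~\eqref{eq:face}. So
\begin{equation}\label{eq:wait}
u_i(t)\leq-R-t/2+C\qquad(i\in B'\cup Z).
\end{equation}
The interval therefore ends because $u_{a'}(T)=0$, and $T-T_1\geq R+T_1/3-C$. For later use we note that these estimates also give
\begin{equation}\label{eq:sech}
\int_0^T\sech u_i\,\ud t\leq C\qquad\text{for all }i.
\end{equation}

It remains to bound the depth. Put $t_*=T_1+\frac12(R+T_1/3)<T$. For $t\leq t_*$ we have $u_{a'}(t)\leq-\gamma(R+t)$. In addition, either $u_a(t)\geq\gamma(R+t)$, or $t$ is so small a multiple of $R$ that still $u_j\leq-R/2$ for all $j\in B$. For $t\geq t_*$ we have $t-T_1\geq\gamma(R+t)$. By~\eqref{eq:mono}, all coordinates in $\{a\}\cup B$ then exceed $\gamma(R+t)$, with a smaller $\gamma$. Together with~\eqref{eq:wait} this proves~(ii).

(iii) Since $\dot u_b\leq\Lambda^{-1}+x_{a'}+o(1)$ and $u_b(T)>0$, we get $T\geq\frac\Lambda2|u_b(0)|$. By~\eqref{eq:mono}, $T_1\leq C|u(0)|$, and hence $T\leq C|u(0)|$. The last claim follows from~\eqref{eq:wait}.
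\end{proof}

\begin{thm}\label{thm:stable}
Robustly, $\Net$ is asymptotically stable. There is a constant $C_0$, independent of $\Lambda$, such that every trajectory in $\Bas(\Net)$ in the interior of the cube eventually passes through the stages in order and satisfies $|u|\leq C_0|u_b|$ at the start of each.
\end{thm}

\begin{proof}
An interior point of large depth $R$ satisfies the hypotheses of part (i) or (ii) of Lemma~\ref{lem:stage}. It therefore reaches a section at some time $T_0$, with depth at least $\gamma(R+T_0)$. By part (iii), the durations of the following stages satisfy $T_1\geq\gamma(R+T_0)$ and $T_{n+1}\geq\frac\Lambda4T_n\geq2T_n$. The stage after $T_n$ starts at depth at least $\gamma T_n$, so the lemma continues to apply. Since $T_n$ is at least half of $T_1+\dotsb+T_n$, the depth at any time $t$ is at least $\gamma(R+t)$, with a smaller $\gamma$. Thus
\[
\dist(\psi(t),\Net)\leq C\dist(\psi(0),\Net)^\gamma e^{-\gamma t},
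\]
and this extends to the faces of the cube by continuity.

The speed $|\dot u|$ is bounded independently of $\Lambda$. For large $n$, the norm $|u|$ at the end of the $n$th stage is therefore at most a $\Lambda$-independent multiple of $T_n$. At that time $|u_{b'}|\geq T_n/2$.
\end{proof}

\subsection{Cross sections and transition maps}

Let $\Pi_k$ be the map $u(0)\mapsto u(T)$ on $\Sigma_k(R)$, with values in the coordinates of stage $k+1$. On such a trajectory each $u_j$, $j\in B$, has exactly one zero $\tau_j$, which we call its \emph{switching time}. Define a linear map $y$ with values in $\R^{\{b\}\cup H}$ by
\[
y_b(u)=-u_b,\qquad y_h(u)=\rho u_c-u_h.
\]
For $\tau\in\R^{\{b\}\cup H}$ define $L_k\tau$, in the coordinates of stage $k+1$, by
\[
(L_k\tau)_i=\begin{cases}
0&i\in\{a',b\}\cup H,\\
-2\tot\tau&i\in\{b',c',c\}\cup Z,\\
-2\rho\tot\tau-(W'\tau)_i&i\in H',\\
-(2|B'|-1)\tot\tau&i=a.
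\end{cases}
\]
Neither map depends on $\Lambda$. For the map $y$ of stage $k+1$ we have
\begin{equation}\label{eq:hatW}
y(L_k\tau)=\hat W_{k+1}\tau,\qquad\text{where }\hat W_{k+1}\tau:=(2\tot\tau,W_{k+1}\tau).
\end{equation}
From now on, the constants in $O(\cdot)$ may depend on $W_0$, $W_1$ and $\rho$, but \emph{not} on $\Lambda$.

\begin{prop}\label{prop:trans}
Let $R$ be large and $\delta$ small, depending on $\Lambda$. For $u\in\Sigma_k(R)$ we have $\tau_c=O(|u|)$, $\tau_j=\Lambda y_j(u)^++O(|u|)$ for $j\in\{b\}\cup H$, and
\[
\Pi_k(u)=\Lambda L_k\,y(u)^++O(|u|),\qquad
\ud\Pi_k(u)=\Lambda L_k\,\chi\,y+O(1).
\]
Here $\chi=\chi(u)$ is a diagonal matrix with entries in $[0,1]$. We have $\chi_b=1$, $\chi_h=1$ if $y_h(u)\geq3|u|/\Lambda$, and $\chi_h=0$ if $y_h(u)\leq-3|u|/\Lambda$.
\end{prop}

The estimate for the derivative holds also when several populations switch at almost the same time. This is what will allow us to treat almost all trajectories.

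\begin{proof}
Since $T\leq C|u|$ and $|u|\geq R$, integrating~\eqref{eq:face} in place of the true equations causes an error $o(1)|u|$. By~\eqref{eq:step}, and up to such errors, $\tau_c=-u_c$, $\tau_b=\Lambda y_b$, and
\begin{equation}\label{eq:uh}
u_h(t)=u_h+t/\Lambda+\rho\min(t,\tau_c).
\end{equation}
If $\tau_h\geq\tau_c$, this gives $\tau_h=\Lambda y_h+o(1)|u|$. If $\tau_h\leq\tau_c$, it gives $y_h\leq\tau_c/\Lambda+o(1)|u|$, so $\tau_h$ and $\Lambda y_h^+$ are both $O(|u|)$. This proves the claims on the switching times.

Let $A_j$ be the coefficient vector of $x_j$ in $F$, and let $F^*$ be the value of $F$ at the terminal vertex of $\mathcal C_k$. Then, up to $o(1)|u|$,
\begin{equation}\label{eq:end}
u(T)=u+TF^*-\sum_{j\in B}\tau_jA_j,\qquad T=2\sum_{j\in B}\tau_j-2u_{a'},
\end{equation}
where the second formula expresses $u_{a'}(T)=0$. Write $\tau=(\tau_j)_{j\in\{b\}\cup H}$. By~\eqref{eq:face}, the right-hand side for $u(T)$ becomes $L_k\tau+O(|\tau|/\Lambda)+O(|u|)$ in the new coordinates. This proves the formula for $\Pi_k$.

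For the derivative, let $v$ solve the variational equation
\[
\dot v=\sum_jA_j\,x'(u_j)\,v_j+\ud E\,v,\qquad v_a(0)=0,\quad|v(0)|=1.
\]
By~\eqref{eq:sech} the coefficients have integral at most $C$. Hence $|v|\leq C$, and dropping terms whose coefficients have integral $o(1)$ changes $v$ by $o(1)$. By~\eqref{eq:u} and~\eqref{eq:wait} we may drop $\ud E$ and the terms with $j\in B'\cup Z$. By the other estimates in the proof of Lemma~\ref{lem:stage}, only the following terms matter: $j=a$ on $[0,\sqrt R]$, $j\in B$ on $[\sqrt R,T-\sqrt R]$, and $j=a'$ on $[T-\sqrt R,T]$.

On the first interval $v_a$ stays $o(1)$, because $F_a$ does not depend on $x_a$. So $v$ changes by $o(1)$ there.

On the second interval, $\dot u$ is given by~\eqref{eq:face} up to $o(1)$. The vector $v$ changes by $-\sum_{j\in B}\zeta_jA_j$, where $\zeta_j=-\int x'(u_j)v_j\,\ud t$. In the next formulas we omit errors $o(1)$. The components $v_b$ and $v_c$ are constant, and $\int x'(u_j)\dot u_j\,\ud t=1$ for $j\in B$. Hence
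\[
\zeta_c=-v_c(0),\qquad\zeta_b=-\Lambda v_b(0).
\]
From $\dot v_h=-\rho x'(u_c)v_c$ and $\dot u_c=1$ we get $v_h=v_h(0)-\rho v_c(0)x_c$. Substitute $-\rho x_c=\dot u_h-\rho-\Lambda^{-1}$ and put $\mu_h=\int x'(u_h)\,\ud t$. This gives
\[
\zeta_h=\mu_h\big((\rho+\Lambda^{-1})v_c(0)-v_h(0)\big)-v_c(0).
\]
Since $\dot u_h\geq\Lambda^{-1}-o(1)$, we have $\mu_h\leq\Lambda+o(1)$. Thus $\zeta_h=\mu_h\,y_h(v(0))+O(1)$.

By~\eqref{eq:uh}, $u_h(\tau_c)=-y_h(u)+\tau_c/\Lambda+o(1)|u|$. So if $y_h(u)\geq3|u|/\Lambda$, then $\tau_h\geq\tau_c+\gamma|u|$. The weight $x'(u_h)$ is then concentrated where $\dot u_h=\Lambda^{-1}+o(1)$, and $\mu_h=\Lambda+o(1)$. If $y_h(u)\leq-3|u|/\Lambda$, then $\tau_h\leq\tau_c-\gamma|u|$. The weight is then concentrated where $\dot u_h\geq1$, and $\mu_h=O(1)$. In all other cases put $\chi_h=\min(1,\mu_h/\Lambda)$. We obtain
\[
(\zeta_j)_{j\in\{b\}\cup H}=\Lambda\chi\,y(v(0))+O(1).
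\]

At time $T-\sqrt R$ we have $\dot u=F^*+o(1)$. Add to $v$ the multiple of the solution $\dot u$ that makes the component $a'$ vanish at this time. This does not change $\ud\Pi_k\,v(0)$. As on the first interval, the new solution changes by $o(1)$ up to time $T$. Therefore $\ud\Pi_k\,v(0)$ is given, up to $o(1)$, by the right-hand side of~\eqref{eq:end} with $u$ and $\tau_j$ replaced by $v(0)$ and $\zeta_j$. The claim follows as before.
\end{proof}

\subsection{Return maps of the network}

By~\eqref{eq:hatW}, two stages act on the switching times approximately as $\tau\mapsto\Lambda^2\hat W_1(\hat W_0\tau)^+$. Maps of this form can approximate any smooth homogeneous map. We call two consecutive stages, starting with an even one, a \emph{round}.

\begin{thm}\label{thm:return}
Let $Q\subset(0,\infty)^d$ be a compact box, let $f\colon Q\to\operatorname{int}Q$ be smooth, and let $\eta_0>0$. There are a ring with $H_1=\{1,\dotsc,d\}$ and a compact convex set $Y$ with nonempty interior such that the following holds robustly. Parts of the sections of stages $0$ and $2$ carry coordinates
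\[
(q,\nu,\lambda)\in\cD=Q\times Y\times[\lambda_0,\infty),
\]
in which the depth is at least $\gamma e^\lambda$, with these properties.
\begin{enumerate}[(i)]
\item The transition map $\cR$ of each round sends $\cD$ into its interior and increases $\lambda$ by at least $1$. It differs by at most $\eta_0$ in the $C^1$ norm from
\[
\cR^0(q,\nu,\lambda)=\big(f(q),\,0,\,\lambda+\log(4\Lambda^2(1+\tot q))\big).
\]
\item In the odd stage of the round, $\tau_c/\tau_b\leq\eta_0$ and $|\tau_i/\tau_b-f_i(q)|\leq\eta_0$ for $i\in H_1$.
\item Every trajectory in $\Bas(\Net)$ in the interior of the cube meets $\cD$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Delta=\{\tau\in\R^{1+d}:\tau\geq0,\ \tot\tau=1\}$, and identify $q\in Q$ with $(1,q)/(1+\tot q)\in\Delta$. Using a cutoff function, extend $f$ to a smooth map $\Delta\to\operatorname{int}Q$. Put
\[
\Psi(\tau)=\tot\tau\,\big(1,f(\tau/\tot\tau)\big).
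\]
Fix $\eta_1>0$, small in terms of $Q$, $f$ and $\eta_0$. Take $W_0$, $W_1$ and $\eta_2$ from Lemma~\ref{lem:ridge}, and choose $\rho$. We then take $\Lambda$ large, and finally $R$ large and $\delta$ small.

Write $L=L_1$. Let $u$ be a point of the section $\Sigma_k(R)$ of an even stage, of the form
\begin{equation}\label{eq:form}
u=L\tau+n,\qquad\tau\geq0,\qquad|n|\leq\Lambda^{-1/2}|\tau|.
\end{equation}
Assume that $|\tau|$ is so large that, by Lemma~\ref{lem:stage}, its image $u^1$ lies in $\Sigma_{k+1}(R)$. By~\eqref{eq:hatW}, $y(u)=\hat W_0\tau+O(\Lambda^{-1/2}|\tau|)$. For large $\Lambda$, the matrix $\chi(u)$ is therefore allowed in Lemma~\ref{lem:ridge} at the point $\tau/\tot\tau$. Proposition~\ref{prop:trans} gives $|u^1|=O(\Lambda|\tau|)$ and
\[
y(u^1)=\Lambda\big[\hat W_1(\hat W_0\tau)^++O(\Lambda^{-1/2}|\tau|)\big].
\]
The bracket is close to $4\Psi(\tau)$, whose entries exceed a fixed multiple of $|\tau|$. So $y(u^1)>0$ and $\chi(u^1)$ is the identity. Applying Proposition~\ref{prop:trans} again, the map $\Pi$ of the round satisfies
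\begin{equation}\label{eq:two}
\begin{aligned}
\Pi(u)&=\Lambda^2L\big[\hat W_1(\hat W_0\tau)^++O(\Lambda^{-1/2}|\tau|)\big]+O(\Lambda|\tau|),\\
\ud\Pi(u)(L\tilde\tau+\tilde n)&=\Lambda^2L\big[\hat W_1\chi(u)\hat W_0\tilde\tau+O(|\tilde n|)\big]+O\big(\Lambda(|\tilde\tau|+|\tilde n|)\big).
\end{aligned}
\end{equation}

Since $\hat W_0=y\circ L$ is injective, $L$ has a left inverse $\ell$ that factors through $y$. Define coordinates on the hyperplane $\{u_a=0\}$ by
\[
u=e^\lambda\big(L(1,q)+\Lambda^{-1/2}\nu\big),\qquad\nu\in\ker\ell .
\]
The coordinate directions $j\in\{b_1\}\cup H_1$ lie in $\ker\ell$. Let
\[
Y=\{\nu\in\ker\ell:\ |\nu|\leq1,\ \nu_j\leq-\gamma_1\text{ for }j\in\{b_1\}\cup H_1\},
\]
with $\gamma_1>0$ small depending on $\Lambda$. These coordinates of $L(1,q)$ vanish, and all others except $a$ are at most $-1$. So the points of $\cD$ have depth at least $\gamma e^\lambda$, and for large $\lambda_0$ they satisfy the assumptions above.

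Now split~\eqref{eq:two} along $\operatorname{im}L\oplus\ker\ell$. The component in $\ker\ell$ and its derivatives with respect to $(q,\nu,\lambda)$ are $O(\Lambda e^\lambda)$. The vector $\ell\Pi(u)$ and its derivatives agree with those of $4\Lambda^2e^\lambda\Psi(1,q)$. After division by $\Lambda^2e^\lambda$, the error is at most $O(\Lambda^{-1/2})$ plus $\eta_1$ times a constant that depends only on $Q$. Hence the new coordinate $\nu$ is $O(\Lambda^{-1/2})$ in $C^1$, and the new $(q,\lambda)$ are $C^1$-close to those of $\cR^0$. The odd stage lasts at least $\tau_b$, which is close to the new value of $e^\lambda$. By Lemma~\ref{lem:stage}(ii), the new $\nu_j$ are therefore less than $-\gamma_1$ if $\gamma_1$ is small. This proves (i). Part (ii) follows from the formula for $y(u^1)$ and Proposition~\ref{prop:trans}.

Finally, consider a trajectory as in (iii). By Theorem~\ref{thm:stable}, eventually $|u|\leq C_0\,y_b(u)$ at the start of each odd stage. By Proposition~\ref{prop:trans}, that stage ends at a point $L\tau+O(|\tau|/\Lambda)$, with $\tau=\Lambda y(u)^+$. This point has the form~\eqref{eq:form}. Since $f(\Delta)\subset\operatorname{int}Q$, the estimates just proved show that the next round ends in $\cD$ once $|\tau|$ is large.
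\end{proof}

\section{Switching Along a Prescribed Graph}\label{sec:markov}

\subsection{The ring simulates any Markov chain}

Let $G$, $V$ and $P$ be as in Section~\ref{sec:prelim}. We will have $V\subset H_1$. For $v\in V$ let $\xi_v^+\in\mathcal C_1$ and $\xi_v^-\in\mathcal C_3$ be the nodes at which $c$ and $v$, and no other members of the layer, have switched. At these two \emph{marked nodes}, $v$ is the only population in $V$ whose frequency differs from that of the rest. It is the slow one at $\xi_v^+$ and the fast one at $\xi_v^-$. Itineraries refer to neighborhoods $O_v$ of $\{\xi_v^+,\xi_v^-\}$. These may be arbitrarily small; we require only that they have disjoint closures and that the signs of $u$ on $O_v$ are those of $\xi_v^+$ or $\xi_v^-$.

\begin{thm}\label{thm:main}
For every $G$, $P$ and $\varepsilon>0$ there are a number $M$ and a coupling matrix $(K_{ij})$ for which the following holds robustly. The system~\eqref{eq:osc}, \eqref{eq:lin} has a complete, asymptotically stable heteroclinic network $\Net$, whose nodes have real eigenvalues and localized frequency synchrony. For every choice of the $O_v$ there is an open, forward invariant set $U\subset\Bas(\Net)$ such that:
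\begin{enumerate}[(a)]
\item Almost every trajectory in $\Bas(\Net)$ enters $U$, and the itinerary of every point of $U$ is a path in $G$.
\item Every infinite path in $G$ is the itinerary of points of $U$ arbitrarily close to $\Net$.
\item For almost every point of $\Bas(\Net)$ the itinerary is infinite, and every limit $\mu$ of its empirical measures satisfies $\ent(\mu\,|\,P)\leq\varepsilon$.
\end{enumerate}
\end{thm}

The statements about $\Net$ itself follow from Lemma~\ref{lem:net} and Theorem~\ref{thm:stable}. For the rest we apply Theorem~\ref{thm:return} to a suitable map $f$. One part of this map is an expanding circle map, which supplies the randomness. The other part moves a point along the graph.

\subsection{Choice of the return map}

Identify $v\in V$ with a unit vector in $\R^V$. Let $\Gamma_v$ be the union of the segments $[v,w]$ with $v\to w$, and let $\Gamma=\bigcup_v\Gamma_v$. Call $w$ the \emph{head} of $[v,w]$; if also $w\to v$, choose one of the two ends as the head. Fix a small $\eta>0$, depending on $P$ and $\varepsilon$.

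For each $v$ choose disjoint closed arcs $I_{vw}\subset\R/\Z$, one for each edge $v\to w$, with $0<|I_{vw}|\leq P_{vw}$ and total length at least $1-\eta$. Choose a continuous loop $g_v\colon\R/\Z\to\Gamma_v$ that equals $w$ on $I_{vw}$. The set $\Gamma_v$ is contractible. So for every vertex $w\in\Gamma_v$, including $v$, there is a homotopy $g_{vw}\colon\R/\Z\times[0,1]\to\Gamma_v$ from $g_v$ to the constant $w$.

Let $\beta(m,\vartheta)$ be a continuous function that rises from $0$ to $1$ in a short interval of values of $m$, starting at $m=\frac18+\frac1{16}\cos2\pi\vartheta$. Take the interval so short that $\beta=1$ for $m\geq\frac14$ and that, for each $m$, the set $\{\vartheta:0<\beta<1\}$ lies in two arcs of total length at most $\eta$. If $p\in\Gamma$ lies at distance $m\leq\frac12$ from $v$, on a segment at $v$ with head $w$, put
\[
\Phi_0(p,\vartheta)=g_{vw}(\vartheta,\beta(m,\vartheta)).
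\]
This is continuous, since it equals $g_v$ near $v$ and equals the head near the midpoint of a segment.

Choose $r_0\leq\frac1{100}$ and a retraction $\pi$ of the $r_0$-neighborhood of $\Gamma$ onto $\Gamma$ that moves points by less than $\frac1{100}$. Fix a vertex $v_0$. For $p\in[-1,\frac32]^V$ put
\[
\Phi(p,\vartheta)=(1-\beta_1)\,\Phi_0(\pi(p),\vartheta)+\beta_1v_0,\qquad\beta_1=\beta\big(\dist(p,\Gamma)/r_0,\vartheta\big).
\]
With $r_1=r_0/50$, the continuous map $\Phi$ has the following properties.
\begin{enumerate}[(P1)]
\item If $|p-v|\leq2r_1$, then $\Phi(p,\cdot)=g_v$.
\item Let $\dist(p,\Gamma)\leq r_1$. If $p_v\geq0.6$ for some $v$, then $\Phi(p,\vartheta)\in\Gamma_v$. Otherwise $p$ is near the middle of a segment, and $\Phi(p,\vartheta)$ is the head of that segment.
\item For every $p$ there is a union $X(p)$ of at most $|V|+4$ arcs, of total length at most $3\eta$, outside which $\Phi(p,\cdot)$ takes values in $V$. In case (P1) we take for $X(p)$ the complement of the arcs $I_{vw}$.
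\end{enumerate}
Let $\tilde\Phi$ be a smooth map with $|\tilde\Phi-\Phi|\leq r_1/2$.

Next let $N$ be a large integer, to be chosen after $\tilde\Phi$. Write $z=|z|e^{2\pi\mathrm i\vartheta}\in[-2,2]^2\subset\mathbb C$. Let $\phi$ be a smooth cutoff function with values in $[0,1]$, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac12,\infty)$. Let $\Xi\colon\mathbb C\to\mathbb C$ be smooth, with $\Xi(w)=w$ for $|w|\leq\frac34$, $\frac34<|\Xi(w)|\leq1$ for $|w|>\frac34$, and $\Xi(w)=w/|w|$ for $|w|\geq1$. For small $\kappa>0$ define $f=(f_p,f_z)$ by
\[
f_p(p,z)=\phi(|z|)\,\tilde\Phi(p,\vartheta),\qquad
f_z(z)=\Xi\Big(\frac{z^N-4^{-N}(1-\phi(|z|))}{\kappa}\Big).
\]
The numerator vanishes exactly at the $N$ simple roots of $z^N=4^{-N}$. So, for small $\kappa$:
\begin{enumerate}[(P1)]\setcounter{enumi}{3}
\item For $|z|\geq\frac12$ we have $f(p,z)=(\tilde\Phi(p,\vartheta),e^{2\pi\mathrm iN\vartheta})$.
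\item The set $\{|f_z|\leq\frac34\}$ is a union of $N$ pieces. On each of them $f_p=0$, and $f_z$ multiplies distances by at least $N+1$.
\end{enumerate}

We regard $f$ as a map of a box $Q$ in the coordinates
\[
q=\big((\tfrac12-\tfrac14p_v)_{v\in V},\ 4+\operatorname{Re}z,\ 4+\operatorname{Im}z\big).
\]
Apply Theorem~\ref{thm:return}, with $\eta_0$ small in terms of all previous choices. Denote the successive points of a trajectory in $\cD$ by $(p_n,z_n,\nu_n,\lambda_n)$, and let round $n$ be the one that ends at the $n$th point.

If $|z_n|\geq0.6$, then $|z_{n+1}|$ is close to $1$ and
\begin{equation}\label{eq:pn}
|p_{n+1}-\Phi(p_n,\vartheta_n)|<r_1 .
\end{equation}
On $\cD_1=\cD\cap\{0.6<|z|<1.5\}$ use the coordinates $\vartheta$ and $\varpi=(p,|z|,\nu,\lambda)$. By (P4) there is a constant $C_1$, independent of $N$, such that a tangent vector with $|\ud\varpi|\leq|\ud\vartheta|$ has an image with
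\begin{equation}\label{eq:cone}
|\ud\vartheta'-N\ud\vartheta|\leq|\ud\vartheta|,\qquad|\ud\varpi'|\leq C_1|\ud\vartheta|.
\end{equation}
We take $N>C_1+1$, so that this cone of vectors is invariant.

\subsection{Itineraries}

Say that a round \emph{displays} $v$ if the trajectory visits $O_v$ during it. The signs of the two gates determine the stage modulo four. A round can therefore display $v$ only in its odd stage, and only if $v$ is the first population in $H_1$ to switch. By Theorem~\ref{thm:return}(ii), $(p_n)_v$ is then maximal among the coordinates of $p_n$, up to a small error.

Conversely, suppose that $(p_n)_v$ exceeds all other coordinates by $0.1$. Then $c$ and $v$ switch first, and the next switch comes at least $\gamma e^{\lambda_n}$ later. Halfway through this gap, all coordinates $u_i$ have modulus at least $\gamma e^{\lambda_n}$. So the round displays $v$ if $\lambda_n$ is large. Fix $\lambda_*$ so that this holds whenever $\lambda_{n-1}>\lambda_*$.

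Let $\cD_2$ be the set of interior points of $\cD_1$ with $\dist(p,\Gamma)<r_1$ and $\lambda>\lambda_*$. By (P2) and~\eqref{eq:pn}, $\cR$ maps $\cD_2$ into itself. Let $U$ be the set of points reached from $\cD_2$ at positive times. It is open and forward invariant.

\begin{lem}\label{lem:paths}
The itinerary of every point of $U$ is a path in $G$. Every infinite path is the itinerary of points of $U$ arbitrarily close to $\Net$.
\end{lem}

\begin{proof}
Start in $\cD_2$. Call round $n$ \emph{clear} if $(p_n)_v\geq0.6$ for some $v$; it then displays $v$. In an unclear round, $p_n$ is near the middle of a segment, and the round displays one of its ends or nothing. By (P2), the next round is then clear and displays the head of that segment.

After a clear round displaying $v$, the point $p_{n+1}$ is within $r_1$ of $\Gamma_v$. So either the next round is clear and displays $v$ or a successor of $v$, or it is unclear on a segment $[v,w]$ with $v\to w$. In the second case the three rounds display $v$, then $v$, $w$ or nothing, and then the head. The head is $v$ only if $w\to v$. In every case we obtain a path after deleting repetitions.

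Now let $w_1w_2\dotsb$ be an infinite path and choose $w_0\to w_1$. Take a curve in $\cD_2$ with $p=w_0$ and $\lambda$ large, along which $\vartheta$ makes two turns. It contains a subcurve along which $\vartheta$ traverses $I_{w_0w_1}$. By (P1) and~\eqref{eq:pn}, $p$ is within $r_1$ of $w_1$ on the image of this subcurve. If $N$ is large, $\vartheta$ again makes two turns along the image. Repeating this gives nested compact subcurves, and a point in their intersection has the required itinerary.
\end{proof}

\subsection{Typical trajectories}

The flow preserves sets of measure zero. By Theorem~\ref{thm:return}(iii) it therefore suffices to study almost every point of $\cD$.

\begin{lem}\label{lem:hole}
Almost every point of $\cD$ has an iterate in $\cD_1$.
\end{lem}

\begin{proof}
If no iterate lies in $\cD_1$, then $|z_n|<0.6$ for all $n$. Every $z_n$ then lies in one of the $N$ pieces of (P5). Consider two points of $\cD$ whose $z$-coordinates lie in the same piece and whose other coordinates differ by at most $|\Delta z|$. Since $\cD$ is convex, $\cR-\cR^0$ has a small Lipschitz constant. The Lipschitz constant of the last component of $\cR^0$ does not depend on $N$. So for large $N$ the other coordinates of the images differ by at most $|\Delta z'|$, and $|\Delta z'|\geq N|\Delta z|$.

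Fix $(p,\nu,\lambda)$. For every $n$, the exceptional values of $z$ are then covered by $N^n$ sets of diameter at most $6N^{-n}$. They form a set of area zero, and Fubini's theorem applies.
\end{proof}

Call a curve in $\cD_1$ \emph{horizontal} if $\varpi$ is constant on it and $\vartheta$ runs over an interval of length $1/N$. We measure subsets of such a curve by their length in $\vartheta$.

\begin{lem}\label{lem:gibbs}
Almost every point of a horizontal curve $J$ has an iterate in $\cD_2$. If $J\subset\cD_2$, then almost every point of $J$ has an infinite itinerary, and for every finite path
\begin{equation}\label{eq:gibbs}
\big|\{\text{points of $J$ whose itinerary begins with }w_1\dotsb w_m\}\big|\leq Ce^{\varepsilon m}P(w_1\dotsb w_m).
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:cone}, a lift of $\vartheta_n$ is increasing on $J$, and $N-1\leq\ud\vartheta_{n}/\ud\vartheta_{n-1}\leq N+1$. Let $J$ be the interval of generation $0$. Cut each interval $I$ of generation $n-1$ into \emph{children} of $\vartheta_n$-length $1/N$, the last one possibly shorter. By induction, $I$ has $\vartheta_n$-length at most $1+1/N$ and at most $N+1$ children. An interval of generation $n$ has length at most $(N-1)^{-n}|J|$.

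By~\eqref{eq:cone}, $p_n$ varies on $I$ by at most $C_1/N$. Let $\hat p$ be one of its values. Give a child the label $*$ if $\vartheta_n$ meets $X(\hat p)$ on it. Otherwise $\Phi(\hat p,\vartheta_n)$ is a constant vertex $w$ on the child, and we give it the label $w$. For large $N$, \eqref{eq:pn} and the uniform continuity of $\Phi$ then give $|p_{n+1}-w|<2r_1$ on the child. In particular, round $n+1$ displays $w$ when $J\subset\cD_2$.

We now count children, with $N$ large. By (P3), at most $4\eta(N-1)$ children have the label $*$. If $I$ has the label $v$, then (P1) applies to $\hat p$. In that case at most $(P_{vw}+\eta)(N-1)$ children have the label $w$, and none unless $v\to w$. Hence the set of points with a prescribed sequence of labels has length at most $|J|$ times a product of weights, one for each generation:
\[
4\eta\ \text{ for }*,\qquad P_{vw}+\eta\ \text{ for $w$ after $v$},\qquad 2\ \text{ for any other vertex label}.
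\]
In particular, almost every point receives a vertex label. By (P1) and~\eqref{eq:pn} it then has an iterate in $\cD_2$.

Let $J\subset\cD_2$. Call a generation \emph{regular} if its label and the preceding one are both vertices. Except in the first generation, a weight $2$ follows a weight $4\eta$. So, at the cost of a constant factor, we may give every irregular generation the weight $\eta_*=3\sqrt\eta$. The round belonging to a regular generation appends a new letter to the itinerary. A finite itinerary thus requires all late generations to be irregular. Since $2\eta_*<1$, this happens on a set of length zero.

For~\eqref{eq:gibbs}, follow a point until the letter $w_m$ is appended. Record which labels are $*$ and which rounds append a letter. This record and the path determine all labels, since a vertex label equals the current letter. For $i\geq2$, the letter $w_i$ is appended either in a regular generation, with weight $P_{w_{i-1}w_i}+\eta$, or in an irregular one, with two possible records of weight $\eta_*$. Before it come any number of generations that append nothing. Each of these is irregular and has two possible records. Summing over all records bounds the length by
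\[
C\prod_{i=2}^m\frac{P_{w_{i-1}w_i}+\eta+2\eta_*}{1-2\eta_*}.
\]
For small $\eta$, each factor is at most $e^\varepsilon P_{w_{i-1}w_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $\cD_1$ and $\cD_2$ are unions of horizontal curves. So (a) and (b) follow from Lemmas~\ref{lem:paths}--\ref{lem:gibbs} and Fubini's theorem.

For (c) we use a standard likelihood ratio argument on a horizontal curve $J\subset\cD_2$. Let $\Theta(w\,|\,w_1\dotsb w_l)$ be positive rational transition probabilities on $V$, of some order $l$. Put
\[
\Theta(w_1\dotsb w_m)=\prod_{i=l+1}^m\Theta(w_i\,|\,w_{i-l}\dotsb w_{i-1}).
\]
The sum of these numbers over all words of length $m$ is $|V|^l$. By~\eqref{eq:gibbs}, the points whose first $m$ letters satisfy $\Theta\geq m^2e^{\varepsilon m}P$ form a set of length at most $C|V|^l/m^2$. By the Borel--Cantelli lemma, almost every itinerary satisfies
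\[
\limsup_{m\to\infty}\frac1m\log\frac{\Theta(w_1\dotsb w_m)}{P(w_1\dotsb w_m)}\leq\varepsilon
\]
for all the countably many $\Theta$ at once. For every limit $\mu$ of its empirical measures this gives
\[
\int\log\Theta(w_{l+1}\,|\,w_1\dotsb w_l)\,\ud\mu-\sum_{v\to w}\mu[vw]\log P_{vw}\leq\varepsilon .
\]
The supremum of the integral over all $l$ and $\Theta$ is $-\ent(\mu)$. Hence $\ent(\mu\,|\,P)\leq\varepsilon$.
\end{proof}

\subsection{Aperiodic convergence and stability of the cycles}

\begin{cor}\label{cor:aper}
Suppose that some vertex of $G$ has two successors, and let $\varepsilon$ be small. Then the asymptotically stable network of Theorem~\ref{thm:main} robustly has the following properties.
\begin{enumerate}[(i)]
\item Almost every point of the basin has an itinerary that is not eventually periodic, and all limits of its empirical measures have positive entropy.
\item For each sequence, the points of the basin with that itinerary form a set of measure zero.
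\item Every heteroclinic cycle in $\Net$ is completely unstable.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\ent(\mu_P)>0$. For small $\varepsilon$, the bound $\ent(\mu\,|\,P)\leq\varepsilon$ therefore implies $\ent(\mu)>\varepsilon$ and $\mu[v]>0$ for all $v$. This proves (i).

Suppose that a set of positive measure has one and the same itinerary. Then a tail $w_1w_2\dotsb$ of it is the itinerary of a set of positive length in some horizontal curve in $\cD_2$. By~\eqref{eq:gibbs}, $\liminf\frac1m\log P(w_1\dotsb w_m)\geq-\varepsilon$. Every limit $\mu$ of its empirical measures then has $\ent(\mu)\leq-\sum\mu[vw]\log P_{vw}\leq\varepsilon$, a contradiction. This proves (ii).

A cycle runs once around the ring, so it contains at most two marked nodes. Since $|V|\geq3$, we can choose the $O_v$ so that one of them has closure disjoint from the cycle. Almost every trajectory in $\Bas(\Net)$ visits this set at arbitrarily late times. This proves (iii).
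\end{proof}

\section{Discussion}\label{sec:disc}

The coupling between populations of identical oscillators can prescribe both the transitions along a heteroclinic network and, to any accuracy, their probabilities. Neither noise nor complex eigenvalues are needed. Corollary~\ref{cor:aper} also shows a limit of stability analysis cycle by cycle: a network can be robustly asymptotically stable although no cycle, and no single itinerary, attracts a set of positive measure. For the design problem raised at the end of~\cite{BL19}, Theorem~\ref{thm:main} provides networks whose nearby trajectories keep switching and never fall into the fully synchronized state.

The results reach beyond~\eqref{eq:lin}. For $\alpha=\frac\pi2$ and $r=0$, the model with state-dependent phase shifts of~\cite{Bick18} reduces to $\dot\psi_i=2\sin(KF_i/2)\sin\psi_i$, with $F_i$ as in~\eqref{eq:lin}. For small $K$ this is an equivariant perturbation of our reduced system after rescaling time, so Theorem~\ref{thm:main} applies. In the variables $x_i$, our reduced system is also a polymatrix replicator equation with two strategies per player.

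Several questions remain. The graph $G$ is realized through marked nodes of a larger network, with two marked nodes per vertex. We therefore do not settle the conjecture of~\cite{ACL20} on almost complete realizations whose graph is exactly $G$. The number of populations depends on $G$, $P$ and $\varepsilon$, and we have not estimated it. Finally, we show that all limits of the empirical measures are close to $\mu_P$, but not that the limit exists. It would be interesting to know whether almost all itineraries share a single limit, and whether it can be made equal to $\mu_P$.

\appendix

\section{Approximation by Ridge Functions}

The following lemma is a version of the classical approximation by ridge functions; see~\cite{Pin99}. We need it for derivatives as well, including at the corners. Let $\Delta$, $f$ and $\Psi$ be as in the proof of Theorem~\ref{thm:return}, and recall that $\hat W\tau=(2\tot\tau,W\tau)$.

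\begin{lem}\label{lem:ridge}
For every $\eta_1>0$ there are matrices $W_0$, $W_1$ and a number $\eta_2>0$ with the following properties. The matrix $\hat W_0$ is injective, and for all $\tau\in\Delta$
\[
|\hat W_1(\hat W_0\tau)^+-4\Psi(\tau)|<\eta_1,\qquad
\|\hat W_1\chi\hat W_0-4\,\ud\Psi(\tau)\|<\eta_1 .
\]
Here $\chi$ is any diagonal matrix with entries in $[0,1]$ such that $\chi_j=1$ if $(\hat W_0\tau)_j>\eta_2$ and $\chi_j=0$ if $(\hat W_0\tau)_j<-\eta_2$.
\end{lem}

\begin{proof}
Approximate $f$ in $C^1(\Delta)$ by a polynomial. On $\Delta$, a polynomial is a finite sum of terms $\mathbf z\,g(l(\tau))$, where $\mathbf z\in\R^d$, $l$ is a linear form and $g$ is a power. Replace each $g$ by its piecewise linear interpolant on a fine grid that contains $l(\Delta)$ in the interior of its span. On $\Delta$, the interpolant is a linear combination of $\tot\tau^+=1$ and of the functions $(l(\tau)-m\tot\tau)^+$, with $m$ in the grid. We obtain a homogeneous map $\sum_h\mathbf z_h(w_h\tau)^+$, with linear forms $w_h$, that is uniformly close to $f$ on $\Delta$.

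First let $\chi$ satisfy the condition of the lemma with $\eta_2=0$, and consider the linear map $\sum_h\chi_h\mathbf z_hw_h$. Applied to $\tau$, it gives $\sum_h\mathbf z_h(w_h\tau)^+$. Applied to a vector tangent to $\Delta$, it gives the derivative of the polynomial, with each $g'$ replaced by a convex combination of the adjacent slopes of the interpolant. By Euler's identity, it is therefore uniformly close to the derivative of $\tot\tau f(\tau/\tot\tau)$.

Add the coordinate forms to the $w_h$, with $\mathbf z_h=0$. Let $W_0$ have the rows $\kappa w_h$; then $\hat W_0$ is injective. Let $W_1$ have a zero first column, followed by the columns $4\kappa^{-1}\mathbf z_h$. Then
\[
\hat W_1\chi\hat W_0\tilde\tau=\Big(4\tot{\tilde\tau}+2\kappa\sum_h\chi_hw_h\tilde\tau,\ 4\sum_h\chi_h\mathbf z_hw_h\tilde\tau\Big).
\]
For small $\kappa>0$ this gives both inequalities with $\eta_2=0$; the first is the case $\tilde\tau=\tau$. The sets of allowed pairs $(\tau,\chi)$ are compact and decrease, as $\eta_2\downarrow0$, to the set for $\eta_2=0$. The strict inequalities therefore persist for some $\eta_2>0$.
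\end{proof}

\begin{thebibliography}{99}

\bibitem{Bick18} C.~Bick. Heteroclinic switching between chimeras. \emph{Phys. Rev. E} 97:050201(R), 2018.

\bibitem{Bick19} C.~Bick. Heteroclinic dynamics of localized frequency synchrony: heteroclinic cycles for small populations. \emph{J. Nonlinear Sci.} 29:2547--2570, 2019.

\bibitem{BL19} C.~Bick and A.~Lohse. Heteroclinic dynamics of localized frequency synchrony: stability of heteroclinic cycles and networks. \emph{J. Nonlinear Sci.} 29:2571--2600, 2019. arXiv:1810.06716.

\bibitem{AP13} P.~Ashwin and C.~Postlethwaite. On designing heteroclinic networks from graphs. \emph{Physica D} 265:26--39, 2013.

\bibitem{Field15} M.~J. Field. Heteroclinic networks in homogeneous and heterogeneous identical cell systems. \emph{J. Nonlinear Sci.} 25:779--813, 2015.

\bibitem{ACL20} P.~Ashwin, S.~B.~S.~D. Castro, and A.~Lohse. Almost complete and equable heteroclinic networks. \emph{J. Nonlinear Sci.} 30:1--22, 2020.

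\bibitem{ACL05} M.~A.~D. Aguiar, S.~B.~S.~D. Castro, and I.~S. Labouriau. Dynamics near a heteroclinic network. \emph{Nonlinearity} 18:391--414, 2005.

\bibitem{HK10} A.~J. Homburg and J.~Knobloch. Switching homoclinic networks. \emph{Dyn. Syst.} 25:351--358, 2010.

\bibitem{CL16} S.~B.~S.~D. Castro and A.~Lohse. Switching in heteroclinic networks. \emph{SIAM J. Appl. Dyn. Syst.} 15:1085--1103, 2016.

\bibitem{CG23} S.~B.~S.~D. Castro and L.~Garrido-da-Silva. Finite switching near heteroclinic networks. \emph{Nonlinearity} 36, 2023. arXiv:2211.04202.

\bibitem{Cha95} T.~Chawanya. A new type of irregular motion in a class of game dynamics systems. \emph{Prog. Theor. Phys.} 94:163--179, 1995.

\bibitem{PD05} C.~M. Postlethwaite and J.~H.~P. Dawes. Regular and irregular cycling near a heteroclinic network. \emph{Nonlinearity} 18:1477--1509, 2005.

\bibitem{PR22} C.~M. Postlethwaite and A.~M. Rucklidge. Stability of cycling behaviour near a heteroclinic network model of Rock--Paper--Scissors--Lizard--Spock. \emph{Nonlinearity} 35, 2022.

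\bibitem{Pod23} O.~Podvigina. Behaviour of trajectories near a two-cycle heteroclinic network. \emph{Dyn. Syst.} 38, 2023.

\bibitem{PN23} A.~Pikovsky and A.~Nepomnyashchy. Chaos in coupled heteroclinic cycles and its piecewise-constant representation. \emph{Physica D} 452, 2023.

\bibitem{BL24} C.~Bick and A.~Lohse. How many points converge to a heteroclinic network in an aperiodic way? arXiv:2410.11383, 2024.

\bibitem{FS91} M.~J. Field and J.~W. Swift. Stationary bifurcation to limit cycles and heteroclinic cycles. \emph{Nonlinearity} 4:1001--1043, 1991.

\bibitem{ADP20} H.~N. Alishah, P.~Duarte, and T.~Peixe. Asymptotic Poincar\'e maps along the edges of polytopes. \emph{Nonlinearity} 33:469--510, 2020.

\bibitem{PeR22} T.~Peixe and A.~A. Rodrigues. Stability of heteroclinic cycles: a new approach. arXiv:2204.00848, 2022.

\bibitem{GKP24} D.~C. Groothuizen Dijkema, V.~Kirk, and C.~M. Postlethwaite. Analysis of dynamics near heteroclinic networks in $\R^4$ with a projected map. arXiv:2410.21486, 2024.

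\bibitem{Maass97} W.~Maass. Fast sigmoidal networks via spiking neurons. \emph{Neural Comput.} 9:279--304, 1997.

\bibitem{Sta23} A.~Stanojevic, S.~Wo\'zniak, G.~Bellec, G.~Cherubini, A.~Pantazi, and W.~Gerstner. An exact mapping from ReLU networks to spiking neural networks. \emph{Neural Networks} 168:74--88, 2023.

\bibitem{MB59} D.~E. Muller and W.~S. Bartky. A theory of asynchronous circuits. In \emph{Proceedings of an International Symposium on the Theory of Switching}, pages 204--243. Harvard University Press, 1959.

\bibitem{Pin99} A.~Pinkus. Approximation theory of the MLP model in neural networks. \emph{Acta Numer.} 8:143--195, 1999.

\end{thebibliography}

\end{document}
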